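\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\SYT}{SYT}
\newcommand{\sbs}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Tc}{\mathcal T}
\newcommand{\e}{\mathbf e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Small symmetrically avoided sets are nearly monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $\Pi$ of permutation patterns is symmetrically avoided if, for every $n$, the fundamental quasisymmetric functions indexed by the descent sets of the $\Pi$-avoiding permutations in $S_n$ add up to a symmetric function. Work of Bloom and Sagan, Marmor, and Le determines the symmetrically avoided subsets of $S_k$ of size at most $k-1$.

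We prove a structure theorem for all polynomial sizes. For fixed $d$ and large $k$, every pattern in a symmetrically avoided subset of $S_k$ of size at most $k^d$ has a monotone subsequence of length $k-2d$. This characterizes the patterns that occur in symmetrically avoided sets of polynomial size. We also show, with no assumption on size, that if every pattern in a symmetrically avoided subset of $S_k$ has at most $D$ descents, then every pattern has an increasing subsequence of length $k-2D$, and of the best possible length $k-D$ when $k\ge 3D+2$. This gives exponential lower bounds on the sizes of such sets when they contain a pattern far from increasing.
\end{abstract}

\maketitle

\section{Introduction}

To a set of permutations $X\sbs S_n$ one attaches the quasisymmetric function
\begin{equation}
Q(X):=\sum_{w\in X}F_{n,\Des(w)},
\end{equation}
where $F_{n,S}$ is the fundamental quasisymmetric function of Gessel \cite{gessel}. The set $X$ is called \emph{symmetric} or \emph{Schur-positive} when $Q(X)$ has that property. The search for such sets goes back to Gessel and Reutenauer \cite{GR}. Write $S_n(\Pi)$ for the set of permutations in $S_n$ that avoid every pattern in $\Pi$. We call $\Pi$ \emph{symmetrically avoided} if every $S_n(\Pi)$ is symmetric, and \emph{Schur-positively avoided} if every $S_n(\Pi)$ is Schur-positive. Sagan and Woo \cite{S15} asked which sets of patterns have these properties. Examples include the patterns that define arc permutations \cite{ER}, various shuffles and Knuth classes \cite{HPS}, and partial shuffles \cite{BS}.

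Progress in the converse direction has been organized by the size of $\Pi\sbs S_k$. Bloom and Sagan \cite{BS} treated sizes one and two. Marmor \cite{M25} showed that for $k\ge5$, a symmetrically avoided set containing a nonmonotone pattern has at least $k-1$ elements. Le \cite{Le} then classified the sets of size at most $k-1$. They are the sets of monotone patterns, the partial shuffles, and the complements of partial shuffles. To our knowledge, this is the largest range of sizes in which the structure of $\Pi$ has been described.

Every pattern on Le's list becomes monotone after deleting at most one entry. This is not visible in the descent sets of the patterns. For instance, the $k-1$ nontrivial cyclic shifts of $12\cdots k$ form a Schur-positive set, and one of them has no monotone subsequence longer than $\lceil k/2\rceil$. Our main result is that symmetric avoidance forces near-monotonicity at every polynomial size.

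\begin{thm}\label{thm:poly}
For every integer $d\ge0$ there is a $k_0$ such that the following holds for $k\ge k_0$. Let $\Pi\sbs S_k$ satisfy
\[
|\Pi|<\binom{\lfloor (k-1)/2\rfloor}{d+1},
\]
and suppose that $S_n(\Pi)$ is symmetric for all $n\le 3k/2$. Then every pattern in $\Pi$ has a monotone subsequence of length at least $k-2d$.
\end{thm}

In particular, the theorem applies to all symmetrically avoided sets of size at most $k^d$ once $k$ is large. The constant $2d$ is optimal up to a factor of two (Remark \ref{rmk:sharp}). The theorem tells us exactly which patterns can occur in small symmetrically avoided sets.

\begin{cor}\label{cor:char}
Given a sequence of permutations $\sigma_k\in S_k$, the following are equivalent.
\begin{enumerate}[label=\textup(\arabic*\textup)]
\item $\sigma_k$ lies in a symmetrically avoided subset of $S_k$ of size $k^{O(1)}$.
\item $\sigma_k$ has a monotone subsequence of length $k-O(1)$.
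\item $\sigma_k$ lies in a Schur-positively avoided subset of $S_k$ of size $k^{O(1)}$.
\end{enumerate}
\end{cor}

Our second result has no hypothesis on size. Let $\des(\sigma)$ be the number of descents of $\sigma$, and let $\lis(\sigma)$ be the length of its longest increasing subsequence. Every $\sigma\in S_k$ satisfies $\des(\sigma)\le k-\lis(\sigma)$, and the two sides can be as far apart as $1$ and $\lfloor k/2\rfloor$. Over a symmetrically avoided set, their maxima are comparable, and they are equal when the patterns have few descents.

\begin{thm}\label{thm:des}
Let $\Pi\sbs S_k$ be nonempty and symmetrically avoided, and put
\[
D:=\max_{\sigma\in\Pi}\des(\sigma),\qquad R:=\max_{\sigma\in\Pi}\bigl(k-\lis(\sigma)\bigr).
\]
Then $D\le R\le 2D$. If $k\ge 3D+2$, then $R=D$.
\end{thm}

For sets lying on the increasing side of $S_k$, this turns Marmor's linear bound into an exponential one as soon as a single pattern is far from increasing.

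\begin{cor}\label{cor:exp}
Let $\Pi\sbs S_k$ be symmetrically avoided, and suppose that no pattern in $\Pi$ has more descents than ascents. If $\Pi$ contains a pattern $\sigma$ with $\lis(\sigma)=k-r$, then
\[
|\Pi|\ge\binom{\lfloor (k-1)/2\rfloor}{\lceil r/4\rceil}.
\]
If $r\le (k-1)/3$, then $\lceil r/4\rceil$ may be replaced by $\lceil r/2\rceil$.
\end{cor}

The argument also applies to patterns of different lengths. A \emph{run} of a permutation is a maximal increasing block of consecutive entries.

\begin{thm}\label{thm:mixed}
Let $\Pi$ be a symmetrically avoided set of patterns of arbitrary lengths, possibly infinite. Suppose that some pattern in $\Pi$ with the fewest runs has $t\ge3$ runs of length one. Then every pattern in $\Pi$ has a decreasing subsequence of length $t$.
\end{thm}

Le also showed that symmetrically avoided sets of size at most $k-1$ are Schur-positively avoided. Unlike near-monotonicity, this conclusion does not extend to all polynomial sizes.

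\begin{prop}\label{prop:neg}
For every $k\ge6$, there is a symmetrically avoided set $\Pi\sbs S_k$ with $|\Pi|\le k^6$ that is not Schur-positively avoided.
\end{prop}

Our proofs encode permutations as words and allow some of the letters to be inserted freely. We count the words in the other letters that can be completed to contain a pattern. When this count does not depend on which letters are free, we call $\Pi$ \emph{balanced} (Definition \ref{def:balanced}). The count is easy to find when the free letters come first, and this determines the relative order of the entries in the patterns. The idea of comparing with patterns whose descents sit at the ends appears in \cite[Section 5]{Le}, where the comparison is made in $S_{k+1}$.

That symmetrically avoided sets are balanced follows by letting the free letters become infinitely dense. This limit is not enough for Theorem \ref{thm:poly}. There $\Pi$ may contain both nearly increasing and nearly decreasing patterns, so that $S_n(\Pi)$ may be empty for large $n$, and the two halves of $\Pi$ can be separated only for small $n$. We use small $n$ to compare the counts at low density, and we reach infinite density by analytic continuation. The bound needed for this is modelled on the decision tree argument behind H\aa stad's switching lemma \cite{Has}. The continuation is in the spirit of Barvinok's interpolation method \cite{Bar}.

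Section \ref{sec:back} collects background and three lemmas on symmetric sets. Section \ref{sec:bal} introduces balanced pattern sets. Theorems \ref{thm:des} and \ref{thm:mixed} and Corollary \ref{cor:exp} are proved in Section \ref{sec:mono}. Theorem \ref{thm:poly}, Corollary \ref{cor:char} and Proposition \ref{prop:neg} are proved in Section \ref{sec:poly}.

\section{Background and preliminaries}\label{sec:back}

\subsection{Permutations and pattern avoidance}

Let $[n]:=\{1,\dots,n\}$, and write $\iota_k:=12\cdots k$ and $\delta_k:=k\cdots21$. A permutation \emph{contains} a pattern $\sigma$ if it has a subsequence in the same relative order as $\sigma$, and \emph{avoids} $\sigma$ otherwise. We put
\[
Z_n(\Pi):=S_n\sm S_n(\Pi).
\]
For $w\in S_n$, let $\Des(w):=\{i\in[n-1]\mid w(i)>w(i+1)\}$. Let $\asc(w):=n-1-\des(w)$, and let $\lds(w)$ be the length of a longest decreasing subsequence. The \emph{complement} $w^c$ is given by $w^c(i)=n+1-w(i)$, and we apply it to sets elementwise. It exchanges $\des$ with $\asc$, and $\lis$ with $\lds$.

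A permutation $w$ has $\des(w)+1$ runs. Inserting an entry raises each of $\des$ and $\asc$ by $0$ or $1$. In particular, a permutation has at least as many runs as any pattern it contains.

\begin{rmk}\label{rmk:chains}
The entries of $w$ can be partitioned into $\lds(w)$ increasing subsequences, by grouping them according to the length of the longest decreasing subsequence ending at each. Likewise, they can be partitioned into $\lis(w)$ decreasing subsequences.
\end{rmk}

\subsection{Symmetric and quasisymmetric functions}

For $S\sbs[n-1]$, the function $F_{n,S}$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\dots\le i_n$ such that $i_a<i_{a+1}$ whenever $a\in S$. Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a sequence of nonnegative integers with sum $n$, and cut $[n]$ into consecutive blocks of lengths $\alpha_1,\dots,\alpha_m$. For $X\sbs S_n$, the definition gives
\begin{equation}\label{eq:coef}
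[x^\alpha]\,Q(X)=\#\{w\in X\mid w\text{ is increasing on each block of }\alpha\}.
\end{equation}
Thus $X$ is symmetric if and only if this count is invariant under rearranging $\alpha$. It is enough to check this for \emph{compositions}, meaning sequences with positive entries.

Gessel's expansion of the Schur function \cite[Theorem 7.19.7]{stanley} is
\begin{equation}\label{eq:gessel}
s_\lambda=\sum_{T\in\SYT(\lambda)}F_{n,\Des(T)}.
\end{equation}
Transposing tableaux shows that $Q(X)=\sum c_\lambda s_\lambda$ implies $Q(X^c)=\sum c_\lambda s_{\lambda^t}$. So complementation preserves symmetric and Schur-positive sets. With $f^\lambda:=|\SYT(\lambda)|$, the Robinson--Schensted correspondence gives (see \cite[Section 2]{HPS})
\begin{equation}\label{eq:rsk}
Q(S_n)=\sum_{\lambda\vdash n}f^\lambda s_\lambda,\qquad
Q(S_n(\iota_t))=\sum_{\lambda\vdash n,\ \lambda_1<t}f^\lambda s_\lambda .
\end{equation}
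It follows that $\{\iota_t\}$ and $\{\delta_t\}$ are Schur-positively avoided, and that $S_n(\Pi)$ is symmetric if and only if $Z_n(\Pi)$ is. In particular, if $\Pi\sbs S_k$ and $S_k(\Pi)$ is symmetric, then $\Pi=Z_k(\Pi)$ is symmetric.

\subsection{Symmetric sets}

The first lemma rests on an exchangeability argument from \cite[Section 4]{Le}.

\begin{lm}\label{lm:size}
Let $X\sbs S_n$ be symmetric, and let $h:=\lfloor (n-1)/2\rfloor$. If some $w\in X$ has exactly $D$ descents, or exactly $D$ ascents, then $|X|\ge\binom{h}{\lceil D/2\rceil}$.
\end{lm}

\begin{proof}
By complementation, we may assume $\des(w)=D$. Let $N\sbs[n-1]$ contain no two consecutive integers. For $I\sbs N$, the number of elements of $X$ with no descent in $I$ is the count \eqref{eq:coef} for a composition with $|I|$ parts equal to $2$ and all other parts equal to $1$. So it depends only on $|I|$. By inclusion--exclusion, the number of $v\in X$ with $\Des(v)\cap N=J$ depends only on $|J|$. Hence
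\[
|X|\ge\binom{|N|}{|\Des(w)\cap N|}.
\]

Start with the set of odd elements of $[n-1]$, and remove $n-1$ if it is odd. Then replace $2i-1$ by $2i$ for $i=h,h-1,\dots,1$, ending at the set of even elements. Each set $N$ along the way has at least $h$ elements, no two consecutive. The number $|\Des(w)\cap N|$ changes by at most one at each step, and its first and last values add up to $D$. It therefore equals $\lceil D/2\rceil$ at some step.
\end{proof}

The next lemma plays the role of the splitting of harmonic set systems in \cite[Section 4]{Le}.

\begin{lm}\label{lm:split}
Let $X,Y\sbs S_n$. Suppose that every element of $X$ has at most $a$ descents and every element of $Y$ has at least $a+3$ descents. If $X\cup Y$ is symmetric, then so are $X$ and $Y$.
\end{lm}

\begin{proof}
Identify a composition of $n$ with its set of proper partial sums $S\sbs[n-1]$. Then the count \eqref{eq:coef} is $c(S):=\#\{w\in X\mid\Des(w)\sbs S\}$. It suffices to show that $c$ is unchanged when two adjacent parts are swapped.

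Such a swap replaces $A\cup B\cup\{s\}$ by $A\cup B\cup\{s'\}$. Here $s$ and $s'$ are the old and new boundaries between the two parts, $B$ consists of their at most two outer boundaries in $[n-1]$, and $A$ consists of all other boundaries. For $A'\sbs A$, put
\[
g(A'):=c(A'\cup B\cup\{s\})-c(A'\cup B\cup\{s'\}).
\]
These two sets are again related by a swap. If $|A'|\le a-1$, they have at most $a+2$ elements, so $Y$ contributes nothing to the corresponding counts for $X\cup Y$. Thus $g(A')=0$ whenever $|A'|\le a-1$.

On the other hand, $g(A')=\sum_{A''\sbs A'}\phi(A'')$, where
\[
\phi(A''):=\#\{w\in X\mid \Des(w)\sm B=A''\cup\{s\}\}-\#\{w\in X\mid \Des(w)\sm B=A''\cup\{s'\}\}.
\]
By M\"obius inversion, $\phi(A'')=0$ for $|A''|\le a-1$. By the hypothesis on $X$, we also have $\phi(A'')=0$ for $|A''|\ge a$. So $g(A)=0$, and $X$ is symmetric. Since $Q(Y)=Q(X\cup Y)-Q(X)$, so is $Y$.
\end{proof}

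\begin{lm}\label{lm:squeeze}
Let $X\sbs S_n$ be symmetric. If $X\supseteq Z_n(\delta_t)$ and every element of $X$ has at least $t$ runs, then $X=Z_n(\delta_t)$.
\end{lm}

\begin{proof}
The set $Y:=X\sm Z_n(\delta_t)$ is symmetric, say $Q(Y)=\sum c_\lambda s_\lambda$. Its elements have at least $t$ runs, so by \eqref{eq:coef}, $Q(Y)$ vanishes when restricted to $t-1$ variables. The Schur polynomials with fewer than $t$ rows are linearly independent in these variables. Hence $c_\lambda=0$ unless $\lambda$ has at least $t$ rows.

Suppose $Y\ne\varnothing$. Among the $\lambda$ with $c_\lambda\ne0$, choose the one for which $\mu:=\lambda^t$ is lexicographically largest. Then $[x^\mu]\,Q(Y^c)=c_\lambda\neq0$. By \eqref{eq:coef}, some element of $Y$ begins with $\mu_1\ge t$ decreasing entries. This is impossible, since the elements of $Y$ avoid $\delta_t$.
\end{proof}

\section{Balanced pattern sets}\label{sec:bal}

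We use the standard encoding of permutations by words. Subwords need not be consecutive.

\begin{defn}
Given a word $u$ of length $n$ in the positive integers, let $\pi(u)\in S_n$ be obtained by listing the positions of the $1$'s in $u$ in increasing order, then the positions of the $2$'s, and so on. The positions of the letter $a$ form the \emph{block} of $a$.
\end{defn}

For example, $\pi(21312)=24\,15\,3$. The following properties are immediate.
\begin{itemize}
\item The map $\pi$ is a bijection from the words with $\alpha_a$ copies of each letter $a$ to the permutations that are increasing on each block of $\alpha$.
\item The patterns contained in $\pi(u)$ are the permutations $\pi(u')$, where $u'$ is a subword of $u$. In particular, $\pi(u)$ contains $\delta_t$ if and only if $u$ has a strictly decreasing subword of length $t$.
\item An order-preserving relabeling of the letters does not change $\pi(u)$.
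\end{itemize}

Fix a set of patterns $\Pi$, and call a word $u$ \emph{bad} if $\pi(u)$ contains a pattern in $\Pi$. A word with a bad subword is bad. By \eqref{eq:coef}, the number of bad words of length $n$ with $\alpha_a$ copies of each letter $a$ is $[x^\alpha]\,Q(Z_n(\Pi))$.

\begin{defn}
A \emph{profile} is a finite sequence $\alpha$ whose entries are positive integers or $\infty$. The letters $a$ with $\alpha_a=\infty$ are \emph{free}, and the \emph{weight} of $\alpha$ is the sum of its finite entries.

A \emph{skeleton} of $\alpha$ is a word consisting of exactly $\alpha_a$ copies of each letter $a$ with $\alpha_a<\infty$. An \emph{extension} of a skeleton is a word obtained from it by inserting any number of free letters. A skeleton is \emph{exposed} if it has a bad extension. We write $b(\alpha)$ for the number of exposed skeletons of $\alpha$.
\end{defn}

\begin{ex}
Let $\Pi=\{321\}$ and $\alpha=(1,\infty,1)$. The skeleton $31$ has the bad extension $321$, while no extension of $13$ is bad. So $b(\alpha)=1$.
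\end{ex}

\begin{defn}\label{def:balanced}
The set $\Pi$ is \emph{$(q,r)$-balanced} if $b(\alpha)=b(\beta)$ whenever $\alpha$ is a profile with at most $q$ free letters and weight at most $r$, and $\beta$ is a rearrangement of $\alpha$.
\end{defn}

To relate this notion to symmetry, we extend skeletons at random. Let $\alpha$ have $q\ge1$ free letters and weight $r$, and let $0<\rho<1$. Consider the random word in the free letters that equals $v$ with probability
\begin{equation}\label{eq:random}
(1-\rho)(\rho/q)^{|v|}.
\end{equation}
Insert independent copies of this word into the $r+1$ gaps of a skeleton $\theta$, including the two ends. Let $P_\theta(\rho)$ be the probability that the result is bad. Summing over the skeletons of $\alpha$ gives
\begin{equation}\label{eq:phi}
\Phi_\alpha(\rho):=\sum_\theta P_\theta(\rho)=(1-\rho)^{r+1}\sum_{s\ge0}z_\alpha(s)\,(\rho/q)^s,
\end{equation}
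where $z_\alpha(s)$ is the total number of bad extensions with exactly $s$ inserted letters.

\begin{rmk}\label{rmk:z}
The number $z_\alpha(s)$ is the sum of $[x^\gamma]\,Q(Z_{r+s}(\Pi))$ over the sequences $\gamma$ obtained from $\alpha$ by replacing the entries $\infty$ with nonnegative integers of sum $s$. So if $S_{r+s}(\Pi)$ is symmetric, then $z_\alpha(s)=z_\beta(s)$ for every rearrangement $\beta$ of $\alpha$. Similarly, if $\alpha$ has no free letters and $S_r(\Pi)$ is symmetric, then $b(\alpha)=b(\beta)$.
\end{rmk}

\begin{prop}\label{prop:bal}
A symmetrically avoided set is $(q,r)$-balanced for all $q$ and $r$.
\end{prop}

\begin{proof}
Let $\beta$ be a rearrangement of $\alpha$. By Remark \ref{rmk:z}, we may assume that $\alpha$ has a free letter, and then $\Phi_\alpha=\Phi_\beta$. As $\rho\to1$, the random word \eqref{eq:random} contains any fixed word in the free letters as a subword with probability tending to $1$. Hence $P_\theta(\rho)\to1$ if $\theta$ is exposed, while $P_\theta(\rho)=0$ otherwise. Therefore $\Phi_\alpha(\rho)\to b(\alpha)$ and $\Phi_\beta(\rho)\to b(\beta)$.
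\end{proof}

\section{Monotone subsequences in balanced sets}\label{sec:mono}

In this section, we prove Theorems \ref{thm:des} and \ref{thm:mixed} and Corollary \ref{cor:exp}. Lemmas \ref{lm:dec} and \ref{lm:exposed} and Proposition \ref{prop:link} share the following setup. The set $\Pi$ consists of patterns of arbitrary lengths, and $\sigma\in\Pi$ has the least number $m$ of runs. Exactly $t\ge3$ of the runs of $\sigma$ have length one, and $j:=m-t$. Finally, $\Pi$ is $(j+1,r)$-balanced for some $r\ge t$.

For $W\sbs[m]$, let $\alpha^W$ be the profile of length $m$ with entries $\infty$ on $W$ and $1$ elsewhere. Its skeletons are the orderings of $[m]\sm W$.

\begin{lm}\label{lm:dec}
For every $W\sbs[m]$ with $|W|=j$, the decreasing skeleton of $\alpha^W$ is exposed.
\end{lm}

\begin{proof}
If $u$ is a bad word in the alphabet $[m]$, then $\pi(u)$ has at least $m$ runs, so its $m$ blocks are exactly its runs. Consequently,
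\begin{equation}\label{eq:adj}
\text{if $a$ and $a+1$ each occur once in $u$, then $a+1$ precedes $a$.}
\end{equation}

We first show that $b(\alpha^W)=1$ whenever $|W|\in\{j,j+1\}$. By balance, $b(\alpha^W)$ depends only on $|W|$. If $W$ is an initial segment of $[m]$, then by \eqref{eq:adj} only the decreasing skeleton can be exposed. Thus $b(\alpha^W)\le1$. Now write $\sigma=\pi(u)$, where the blocks are the runs of $\sigma$. The word $u$ is bad, and exactly $j$ letters occur in it more than once. Taking $W$ to contain these letters shows that $b(\alpha^W)\ge1$.

Let $\theta_W$ denote the unique exposed skeleton of $\alpha^W$. Suppose $|W|=j$ and $c\in[m]\sm W$. A bad extension of $\theta_W$ remains an extension when $c$ is declared free and deleted from the skeleton. So $\theta_{W\cup\{c\}}$ is obtained from $\theta_W$ by deleting $c$.

Fix distinct $a,a'\in[m]$, and consider the $j$-subsets of $[m]\sm\{a,a'\}$. If two of them, $W_1$ and $W_2$, differ by exchanging one element, then $a$ and $a'$ appear in the same order in $\theta_{W_1}$, $\theta_{W_1\cup W_2}$ and $\theta_{W_2}$. Any two of these subsets are joined by a sequence of exchanges. So the order of $a$ and $a'$ in $\theta_W$ is the same for all of them. Write $a\prec a'$ if $a$ comes first.

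Since $m\ge j+3$, any three letters appear together in some $\theta_W$ with $|W|=j$. Hence $\prec$ is transitive. By \eqref{eq:adj}, we have $m\prec m-1\prec\dots\prec1$. Thus $\theta_W$ is decreasing whenever $|W|=j$.
\end{proof}

\begin{lm}\label{lm:exposed}
Let $1\le n\le r$, and let $\alpha$ be a profile with $j$ entries equal to $\infty$ and $n$ entries equal to $1$. A skeleton $\theta$ of $\alpha$ is exposed if and only if $\pi(\theta)$ contains $\delta_t$.
\end{lm}

\begin{proof}
Suppose that $\pi(\theta)$ contains $\delta_t$. Then $\theta$ has a decreasing subword $\theta'$ of length $t$. The letters of $\theta'$ and the free letters form an alphabet of size $m$. After relabeling this alphabet, Lemma \ref{lm:dec} shows that $\theta'$ has a bad extension. Inserting the same free letters into $\theta$ gives a bad extension of $\theta$.

The map $\pi$ is a bijection from the skeletons of $\alpha$ to $S_n$. So for the converse, it suffices to show that $b(\alpha)=|Z_n(\delta_t)|$. By balance, we may assume that the $j$ free letters come first.

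Let $X$ be the set of all $w\in S_n$ with the following property: some permutation containing a pattern in $\Pi$ is a concatenation of $j$ increasing sequences, possibly empty, followed by a sequence in the same relative order as $w$. For a composition $\gamma$ of $n$, a skeleton $\theta$ of the profile $(\infty^j,\gamma)$ is exposed exactly when $\pi(\theta)\in X$. Therefore
\[
[x^\gamma]\,Q(X)=b(\infty^j,\gamma),
\]
and $X$ is symmetric by balance. The first paragraph shows that $X\supseteq Z_n(\delta_t)$. A permutation containing a pattern in $\Pi$ has at least $m$ runs, so every element of $X$ has at least $m-j=t$ runs. By Lemma \ref{lm:squeeze}, $X=Z_n(\delta_t)$. Hence $b(\alpha)=|X|=|Z_n(\delta_t)|$.
\end{proof}

\begin{prop}\label{prop:link}
Let $\tau\in\Pi$ have length at most $r$. After any $j$ entries of $\tau$ are deleted, the remaining entries still have a decreasing subsequence of length $t$.
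\end{prop}

\begin{proof}
Note that $\tau$ has at least $m>j$ entries. Write $\tau=\pi(u)$, where the letters of $u$ are distinct, and declare the $j$ letters corresponding to the deleted entries to be free. The other letters of $u$ form a skeleton with the bad extension $u$. Now apply Lemma \ref{lm:exposed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
By Proposition \ref{prop:bal}, we may apply Proposition \ref{prop:link} with $r$ arbitrarily large.
\end{proof}

When all patterns have the same length, the freedom to choose the deleted entries gives an exact result.

\begin{prop}\label{prop:lds}
Let $\Pi\sbs S_k$ be nonempty, let $D:=\max_{\sigma\in\Pi}\asc(\sigma)$, and suppose that $\Pi$ is $(D+1,k)$-balanced. Then every $\tau\in\Pi$ satisfies $\lds(\tau)\ge k-2D$. If $k\ge3D+2$, then every $\tau\in\Pi$ satisfies $\lds(\tau)\ge k-D$.
\end{prop}

\begin{proof}
Both claims are clear if $D=0$, so let $D\ge1$. If $k-2D\le 2$, then only the first claim applies. It is trivial for $k-2D\le1$, and for $k-2D=2$ it holds because every pattern has a descent. So assume $k-2D\ge3$.

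The least number of runs in $\Pi$ is $m=k-D$, attained by a pattern $\sigma$ with $D$ ascents. Each run of length at least two contains an ascent. So, in the notation above, $j\le D$ and $t\ge k-2D\ge3$. Proposition \ref{prop:link} applies with $r=k$ and gives the first claim.

Now let $k\ge3D+2$, and suppose that some $\tau\in\Pi$ has $\lds(\tau)<m$. By Remark \ref{rmk:chains}, after splitting subsequences if necessary, we can partition $\tau$ into exactly $m-1$ nonempty increasing subsequences. The number of these that have length one is at least
\[
2(m-1)-k=k-2D-2\ge D\ge j.
\]
Delete $j$ of them. What remains is a union of $m-1-j=t-1$ increasing subsequences, so it has no decreasing subsequence of length $t$. This contradicts Proposition \ref{prop:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:des}]
An increasing subsequence uses at most one entry from each maximal decreasing block of consecutive entries, and $\sigma$ has $k-\des(\sigma)$ such blocks. So $D\le R$. The set $\Pi^c$ is symmetrically avoided, and the largest number of ascents among its patterns is $D$. The remaining claims follow by applying Propositions \ref{prop:bal} and \ref{prop:lds} to $\Pi^c$.
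\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Let $h:=\lfloor (k-1)/2\rfloor$, and let $D$ be as in Theorem \ref{thm:des}. By hypothesis $D\le h$, and Lemma \ref{lm:size} gives $|\Pi|\ge\binom h{\lceil D/2\rceil}$. Since $\binom ha$ is nondecreasing for $a\le\lceil h/2\rceil$, it suffices to bound $D$ from below. Theorem \ref{thm:des} gives $D\ge r/2$ in all cases. Suppose $r\le(k-1)/3$. If $k\ge3D+2$, then $D=R\ge r$, and otherwise $D\ge(k-1)/3\ge r$.
\end{proof}

\section{Symmetrically avoided sets of polynomial size}\label{sec:poly}

In this section, we prove Theorem \ref{thm:poly}, Corollary \ref{cor:char} and Proposition \ref{prop:neg}. The main step is Proposition \ref{prop:transfer}, which derives balance from symmetry for $n\le3k/2$ alone. We begin by bounding certain probabilities at complex parameters, uniformly in the number of variables.

\begin{defn}
Let $\Tc$ be a finite set with a distinguished element $\top$, and let $L\ge1$. A set $E\sbs\Tc^n$ is \emph{$L$-local} if it is a union, possibly empty, of boxes $C_1\times\dots\times C_n$ in which every $C_i$ contains $\top$ and at most $L$ of the $C_i$ differ from $\Tc$. For $\nu\colon\Tc\to\mathbb C$, we write
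\[
\nu(E):=\sum_{(a_1,\dots,a_n)\in E}\nu(a_1)\cdots\nu(a_n).
\]
\end{defn}

Fixing some coordinates of an $L$-local set gives an $L$-local set in the remaining coordinates. We call such a set a \emph{section}. Let $\e_T$ denote the point mass at $T\in\Tc$.

\begin{lm}\label{lm:local}
Let $\nu_0$ be a probability distribution on $\Tc$ with $\nu_0(\top)>0$. Suppose that $\nu\colon\Tc\to\mathbb C$ has sum $1$ and satisfies $\|\nu-\nu_0\|_1\le\nu_0(\top)/(2L)$. Then $|\nu(E)-1|\le1$ for every $n$ and every $L$-local set $E\sbs\Tc^n$.
\end{lm}

\begin{proof}
First suppose $\nu_0=\e_\top$, and use induction on $n$. The claim is clear if $E$ is empty or equal to $\Tc^n$, which covers $n=0$. Otherwise, choose one of the boxes in $E$, and let $K$ be the set of indices $i$ with $C_i\ne\Tc$. Then $1\le|K|\le L$. For $a\in\Tc^K$, let $E_a$ be the corresponding section of $E$. Since $\nu$ has sum $1$,
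\[
\nu(E)-1=\sum_{a\in\Tc^K}\Bigl(\prod_{i\in K}\nu(a_i)\Bigr)\bigl(\nu(E_a)-1\bigr).
\]
The term $a=(\top,\dots,\top)$ vanishes, because that section is the whole space. By induction, the other terms contribute at most
\[
\bigl\|\nu^{\otimes K}-\e_\top^{\otimes K}\bigr\|_1\le\Bigl(1+\frac1{2L}\Bigr)^{L}-1<1
\]
in absolute value.

In general, put $\eta:=\e_\top+(\nu-\nu_0)/\nu_0(\top)$. Then $\eta$ has sum $1$, it satisfies $\|\eta-\e_\top\|_1\le1/(2L)$, and
\[
\nu=\nu_0(\top)\,\eta+\sum_{T\ne\top}\nu_0(T)\,\e_T.
\]
Expanding this in each coordinate writes $\nu(E)$ as a convex combination of numbers $\eta(E')$, where $E'$ is a section of $E$. Each of these is within distance $1$ of $1$ by the first case.
\end{proof}

We use the following form of the two-constants theorem. The exponent $\omega$ is the harmonic measure of $I$ at $z$ in the domain $\Omega\sm I$.

\begin{thm}[see {\cite[Section 4.3]{Ran}}]\label{thm:two}
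Let $\Omega\sbs\mathbb C$ be a bounded connected open set, let $I\sbs\Omega$ be a compact line segment of positive length, and let $z\in\Omega\sm I$. There is an $\omega>0$, depending only on $\Omega$, $I$ and $z$, with the following property. If $0<\varepsilon<1$ and $f$ is holomorphic on $\Omega$, with $|f|\le M$ on $\Omega$ and $|f|\le\varepsilon M$ on $I$, then $|f(z)|\le\varepsilon^\omega M$.
\end{thm}

\begin{prop}\label{prop:transfer}
Fix integers $C,D\ge0$, and let $k$ be sufficiently large in terms of $C$ and $D$. Suppose that $\Pi\sbs S_k$ has at most $k^C$ elements, each with at most $D$ ascents, and that $S_n(\Pi)$ is symmetric for all $n\le3k/2$. Then $\Pi$ is $(D+1,k)$-balanced.
\end{prop}

\begin{proof}
Let $\alpha$ be a profile with $q\le D+1$ free letters and weight $r\le k$, and let $\beta$ be a rearrangement of $\alpha$. By Remark \ref{rmk:z}, we may assume $q\ge1$. Put $L:=2D+1$.

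\smallskip
\noindent\textbf{Step 1: There are polynomially many exposed skeletons.}
Let $u$ be an extension of a skeleton $\theta$, and consider an occurrence of some $\sigma\in\Pi$ in $\pi(u)$. If it uses $i\ge1$ entries from the block of one free letter, these entries give $i-1$ ascents of $\sigma$. So the occurrence uses at most $q+D\le L$ entries from the blocks of free letters.

Since $r\le k$, it follows that $\pi(\theta)$ can be obtained from $\sigma$ by at most $L$ deletions followed by at most $L$ insertions. Hence $b(\alpha)$ and $b(\beta)$ are both at most
\[
N:=k^C(k+1)^L(k^2+1)^L.
\]

\smallskip
\noindent\textbf{Step 2: The functions $\Phi_\alpha$ and $\Phi_\beta$ are close at low density.}
Let $0<\rho\le1/10$. The random word $v$ in \eqref{eq:random} satisfies
\[
\mathbb E\bigl[4^{|v|}\bigr]=\frac{1-\rho}{1-4\rho}\le\frac32.
\]
By Markov's inequality, the probability that a random extension has more than $k/2$ inserted letters is at most $(3/2)^{k+1}2^{-k}\le2(3/4)^k$. So in \eqref{eq:phi}, the terms with $s>k/2$ add up to a number between $0$ and $2N(3/4)^k$, for both $\alpha$ and $\beta$. The terms with $s\le k/2$ agree by Remark \ref{rmk:z}. Therefore
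\begin{equation}\label{eq:low}
|\Phi_\alpha(\rho)-\Phi_\beta(\rho)|\le2N(3/4)^k\qquad\text{for }0<\rho\le1/10.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Both functions extend to a complex domain independent of $k$.}
Identify the free letters with $[q]$. Define the \emph{type} of a word in these letters to be the set of its subwords of length at most $L$, including the empty word. Let $\Tc$ be the set of types, and let $\top$ be the type consisting of all words of length at most $L$.

Let $\nu_\rho$ be the distribution of the type of the random word \eqref{eq:random}. For $T\ne\top$,
\begin{equation}\label{eq:nu}
\nu_\rho(T)=(1-\rho)\sum_{v\text{ of type }T}(\rho/q)^{|v|}.
\end{equation}
A word of type $T$ misses some fixed subword of length $\ell\le L$. By greedy matching, the number of words of length $n\ge \ell$ that miss this subword is $\sum_{i<\ell}\binom ni(q-1)^{n-i}$. So \eqref{eq:nu} defines a holomorphic function on the disc $|\rho|<1+1/q$, which vanishes at $\rho=1$. Extend $\nu_\rho(\top)$ to this disc by requiring $\nu_\rho$ to have sum $1$. Then $\nu_1=\e_\top$.

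For every real $\rho_0\in[1/20,1]$, the function $\nu_{\rho_0}$ is a probability distribution with $\nu_{\rho_0}(\top)>0$. By continuity, there is an open disc centered at $\rho_0$, contained in $|\rho|<1+1/q$, on which
\[
\|\nu_\rho-\nu_{\rho_0}\|_1\le\nu_{\rho_0}(\top)/(2L).
\]
Let $\Omega$ be the union of these discs. It is a bounded connected open set containing $[1/20,1]$, and it depends only on $q$ and $L$.

Fix a skeleton $\theta=\theta_1\cdots\theta_r$. Let $E_\theta\sbs\Tc^{r+1}$ be the union of the boxes
\[
\prod_{i=0}^r\{T\in\Tc\mid v_i\in T\}
\]
over all tuples $(v_0,\dots,v_r)$ of words in the free letters, of total length at most $L$, such that $v_0\theta_1v_1\cdots\theta_rv_r$ is bad. This set is $L$-local. By Step 1, an extension of $\theta$ is bad if and only if the types of its $r+1$ inserted words form an element of $E_\theta$. Thus
\[
P_\theta(\rho)=\nu_\rho(E_\theta)\qquad\text{for }0<\rho<1.
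\]
The right-hand side is holomorphic on $\Omega$, where it has absolute value at most $2$ by Lemma \ref{lm:local}. It is identically $0$ if $\theta$ is not exposed, and it equals $1$ at $\rho=1$ if $\theta$ is exposed.

Summing over skeletons, we see that $f:=\Phi_\alpha-\Phi_\beta$ extends holomorphically to $\Omega$, with
\[
|f|\le4N\text{ on }\Omega,\qquad f(1)=b(\alpha)-b(\beta).
\]

\smallskip
\noindent\textbf{Step 4: The counts are equal.}
Apply Theorem \ref{thm:two} with $I=[1/20,1/10]$ and $z=1$. By \eqref{eq:low},
\[
|b(\alpha)-b(\beta)|\le4N(3/4)^{\omega k}.
\]
There are only finitely many possible $q$, so $\omega>0$ can be chosen in terms of $D$ alone. Since $N$ is polynomial in $k$, the right-hand side is less than $1$ for large $k$. The left-hand side is an integer, so $b(\alpha)=b(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $h:=\lfloor(k-1)/2\rfloor$. The set $\Pi$ is symmetric because $S_k(\Pi)$ is. Let $\sigma\in\Pi$ and $e:=\min(\des(\sigma),\asc(\sigma))$, so that $e\le h$. If $e\ge2d+1$, then $d+1\le\lceil e/2\rceil\le\lceil h/2\rceil$, and Lemma \ref{lm:size} gives $|\Pi|\ge\binom h{d+1}$. This contradicts the hypothesis. So for large $k$ we can write $\Pi=\Pi^+\sqcup\Pi^-$, where the patterns in $\Pi^+$ have at most $2d$ descents and those in $\Pi^-$ have at most $2d$ ascents.

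Let $k\le n\le3k/2$. The elements of $Z_n(\Pi^+)$ have at most $2d+k/2$ descents, and those of $Z_n(\Pi^-)$ have at least $k-1-2d$. For $k\ge8d+8$, the second number exceeds the first by at least $3$. The union of the two sets is $Z_n(\Pi)$, which is symmetric. By Lemma \ref{lm:split}, both sets are symmetric. For $n<k$, both are empty.

Thus $\Pi^-$ and $(\Pi^+)^c$ each satisfy the hypotheses of Proposition \ref{prop:transfer} with $C=d+1$ and $D=2d$. For large $k$, they are therefore $(2d+1,k)$-balanced, and also $k\ge6d+2$. By Proposition \ref{prop:lds}, every pattern in $\Pi^-$ has a decreasing subsequence of length $k-2d$, and every pattern in $\Pi^+$ has an increasing subsequence of that length.
\end{proof}

For $0\le r<k$, define
\[
\Lambda_{k,r}:=\{\sigma\in S_k\mid\lis(\sigma)\ge k-r\}.
\]
An element of $\Lambda_{k,r}$ is determined by the positions and values of $r$ entries whose deletion leaves an increasing sequence. So $|\Lambda_{k,r}|\le k^{2r}$.

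\begin{proof}[Proof of Corollary \ref{cor:char}]
Clearly (3) implies (1), and (1) implies (2) by Theorem \ref{thm:poly}. Suppose (2) holds. Then there is a constant $r$ such that, for $k>r$, the permutation $\sigma_k$ lies in $\Lambda_{k,r}$ or in $\Lambda_{k,r}^c$. We have $S_n(\Lambda_{k,r})=S_n$ for $n<k$, and $S_n(\Lambda_{k,r})=S_n(\iota_{k-r})$ for $n\ge k$. By \eqref{eq:rsk}, both $\Lambda_{k,r}$ and its complement are Schur-positively avoided.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
Let $\tau_1:=k\,1\,2\cdots(k-1)$ and $\tau_k:=2\,3\cdots k\,1$. For $1<i<k$, let $\tau_i$ be obtained from $\iota_k$ by exchanging $i-1$ and $i+1$. Put $X:=\{\tau_1,\dots,\tau_k\}$. Then $\Des(\tau_i)=\{i-1,i\}\cap[k-1]$, and \eqref{eq:gessel} gives
\[
Q(X)=s_{(k-1,1)}+s_{(k-2,1,1)}-s_{(k-2,2)}.
\]
This symmetric function appears in \cite[Section 5]{M25}; see also \cite[Section 4]{Le}. Every element of $X$ has an increasing subsequence of length $k-2$.

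Let $\Pi:=\Lambda_{k,3}\sm X$, which has at most $k^6$ elements. Then $S_n(\Pi)=S_n$ for $n<k$, and $S_k(\Pi)=S_k(\iota_{k-3})\sqcup X$. By \eqref{eq:rsk}, the set $S_k(\Pi)$ is symmetric, and its coefficient of $s_{(k-2,2)}$ is $-1$. It remains to show that $S_n(\Pi)=S_n(\iota_{k-3})$ for $n>k$. For this, it suffices to show that every $v\in S_{k+1}$ with $\ell:=\lis(v)\ge k-3$ contains a pattern in $\Pi$.

If $\ell\ge k$, then $v$ contains $\iota_k\in\Pi$. Otherwise, delete an entry outside some longest increasing subsequence. This gives a pattern $v'\in S_k$ with $\lis(v')=\ell$, and $v'\in\Pi$ if $\ell=k-3$.

So let $\ell\in\{k-2,k-1\}$. Since $\ell>(k+1)/2$, a partition of $v$ into $\ell$ decreasing subsequences (Remark \ref{rmk:chains}) has a part consisting of a single entry $y$. This entry lies in every longest increasing subsequence. Deleting it gives a pattern $v''\in S_k$ with $\lis(v'')=\ell-1$, and $v''\in\Pi$ if $\ell=k-2$.

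Finally, let $\ell=k-1$, and suppose that both $v'$ and $v''$ lie in $X$. Then $v'\in\{\tau_1,\tau_k\}$. So $v$ has an entry that forms an inversion with all $k-1$ entries of some longest increasing subsequence, and this entry is not $y$. Hence $v''$ has at least $k-2\ge4$ inversions. But the elements of $X$ with $\lis=k-2$ have exactly three inversions. So one of $v'$ and $v''$ lies in $\Pi$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The $\binom kd$ shuffles of $1,2,\dots,k-d$ with $k,k-1,\dots,k-d+1$ form a Schur-positively avoided set \cite[Section 3]{HPS}. For $k>2d$, this set contains a pattern whose longest monotone subsequence has length $k-d$. So the constant $2d$ in Theorem \ref{thm:poly} cannot be replaced by anything smaller than $d$.

We do not know whether it can be replaced by $d$. We also do not know whether an exponential bound as in Corollary \ref{cor:exp} holds, with monotone subsequences in place of increasing ones, for sets that mix patterns with few descents and patterns with few ascents.
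\end{rmk}

\end{document}
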